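# A short entropy proof of the hydrodynamic limit for SSEP with slow non-reversible boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erignoux, Gonçalves and Nahum derived the heat equation with Dirichlet boundary conditions from the symmetric exclusion process with non-reversible boundary dynamics slowed by a factor $N^{-\theta}$, $0<\theta<1$. Their proof uses a branching dual process, which is assumed subcritical. We give a short proof with no duality, random walk estimates or correlation estimates. It removes the subcriticality assumption, which they left as an open problem. It applies to arbitrary flip rates in a finite window whose mean flux has a unique zero, and it also gives the hydrostatic limit.

## 1. Statement and background

### The model

Let $\Omega_N=\{0,1\}^{\{1,\dots,N-1\}}$. Write $\eta^{x,x+1}$ for the configuration $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^x$ for $\eta$ with the value at $x$ flipped. Throughout, a prime marks an object attached to the right end. It never denotes a derivative.

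Fix $\theta\in(0,1)$, an integer $K\ge1$, and rates $q_x,q_x':\{0,1\}^K\to[0,\infty)$ for $1\le x\le K$. Abbreviate $q_x(\eta)=q_x(\eta(1),\dots,\eta(K))$. The Markov process $(\eta_t)$ on $\Omega_N$ has generator
$$L=N^2S+N^{2-\theta}(B+B'),$$
where
$$
\begin{aligned}
Sf(\eta)&=\sum_{x=1}^{N-2}\big[f(\eta^{x,x+1})-f(\eta)\big],\\
Bf(\eta)&=\sum_{x=1}^{K}q_x(\eta)\big[f(\eta^x)-f(\eta)\big],\\
B'f(\eta)&=\sum_{x=1}^{K}q'_x\big(\eta(N-1),\dots,\eta(N-K)\big)\big[f(\eta^{N-x})-f(\eta)\big].
\end{aligned}
$$

Let $\nu_p$ be the Bernoulli product measure of density $p$. A flip at $x$ changes the number of particles by $\sigma_x=1-2\eta(x)$. The flux into the left end and its mean at density $p$ are
$$j=\sum_{x=1}^K\sigma_xq_x,\qquad F(p)=\nu_p(j).$$
Define $F'$ in the same way from the rates $q'_x$. Our only assumption is:

**(U)** The polynomials $F$ and $F'$ each have exactly one zero in $[0,1]$, denoted $\alpha$ and $\alpha'$.

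Since $F(0)\ge0\ge F(1)$, assumption (U) implies
$$(p-\alpha)F(p)<0\qquad\text{for all }p\in[0,1]\setminus\{\alpha\},\tag{1}$$
and likewise at the right end.

### The theorem

For measurable $f_0:[0,1]\to[0,1]$, let $\rho_t(u)$ be the solution of
$$\partial_t\rho=\partial_u^2\rho,\qquad \rho_t(0)=\alpha,\quad\rho_t(1)=\alpha'\quad(t>0),\qquad\rho_0=f_0.\tag{2}$$
It takes values in $[0,1]$, is classical for $t>0$, and tends to $f_0$ in $L^2$ as $t\to0$. Put
$$\rho^*(u)=\alpha+(\alpha'-\alpha)u,\qquad \langle\eta,G\rangle_N=\frac1{N-1}\sum_{x=1}^{N-1}G(x/N)\,\eta(x).$$

**Theorem 1.** *Assume (U), and let $G:[0,1]\to\mathbb R$ be Riemann integrable.*

*(a) Suppose that $\langle\eta_0,H\rangle_N\to\int_0^1Hf_0\,du$ in probability for every continuous $H$. Then*
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb E\,\Big|\langle\eta_t,G\rangle_N-\int_0^1G\rho_t\,du\Big|=0.$$

*(b) Under any sequence of stationary laws, $\langle\eta,G\rangle_N\to\int_0^1G\rho^*\,du$ in probability.*

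### The theorem of Erignoux, Gonçalves and Nahum

The model of [EGN2] has $K=2$ and
$$
\begin{aligned}
q_1&=r\big[\bar\rho\,(1-\eta(1))+(1-\bar\rho)\,\eta(1)\big],\\
q_2&=(b+c)\,\eta(1)(1-\eta(2))+c\,(1-\eta(1))\,\eta(2),
\end{aligned}
$$
with $r,b,c\ge0$ and $\bar\rho\in[0,1]$. The right end has the same rates with primed parameters. Hence
$$F(p)=r(\bar\rho-p)+bp(1-p),$$
and $F(\alpha)=0$ is the equation that defines the boundary density in [EGN2].

The main theorem of that paper, Theorem 2.1, assumes
$$b<r\quad\text{and}\quad b'<r'.\tag{H1}$$
It states that $\langle\eta_t,G\rangle_N\to\int G\rho_t\,du$ in probability, for each fixed $t$ and each Riemann integrable $G$, when the initial law is the product measure with a $C^1$ profile $f_0$.

Under (H1), $F$ and $F'$ are strictly decreasing on $[0,1]$, so (U) holds. The product measure satisfies the hypothesis of part (a) by Chebyshev's inequality. Thus Theorem 1(a) contains that theorem in full, including the cases where $\bar\rho$ or $\bar\rho'$ equals $0$ or $1$.

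### Previous work and what is new

Slow reservoirs acting on one site were treated by Baldasso, Menezes, Neumann and Souza [BMNS]. For non-reversible boundaries, the known results are as follows.

- For $\theta=0$, Erignoux, Landim and Xu [ELX] proved hydrostatic limits and Erignoux [E] proved hydrodynamic limits. Both use duality and restrict the rates.
- For $\theta=1$, De Masi, Presutti, Tsagkarogiannis and Vares [DPTV] derived nonlinear Robin conditions using correlation estimates. The entropy method was applied for $\theta\ge1$ in [EGN1]. See [LMS, BGT] for later work in the Robin regime.
- For $0<\theta<1$, the only proof I know is that of [EGN2]. It estimates the one- and two-point functions by random walks. Their boundary values are obtained by comparing a branching dual process with a Galton–Watson tree, and (H1) ensures that this dual process dies out.

The main contribution here is the simpler proof. Beyond calculus and basic probability, it uses only two textbook facts.

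- **Pinsker's inequality.** For probability vectors $P$ and $Q$, $\sum P\log(P/Q)\ge\frac12\big(\sum|P-Q|\big)^2$.
- **De Finetti's theorem** [Fe, §VII.4]. A law on $\{0,1\}^{\mathbb N}$ that is invariant under all transpositions of adjacent coordinates equals $\int\nu_p\,m(dp)$ for some probability measure $m$ on $[0,1]$.

The result is also stronger. If $r\bar\rho>0$, then $F$ is concave with $F(0)>0\ge F(1)$, so it has a unique zero for **every** $b\ge0$. This removes (H1), as asked in the introduction of [EGN2]. In addition, the rates and initial laws are general, and the convergence is uniform in time.

### The idea

The entropy method is set aside in [EGN1, EGN2] for $\theta<1$ because the boundary term in the entropy balance may be of order $N^{2-\theta}$, while the entropy is of order $N$. We show that the leading part of this term has a sign.

The crude bound $O(N^{2-\theta})$ already forces the time-averaged law near the boundary to be, in the limit, a mixture $\int\nu_p\,m(dp)$. Mass balance gives $\int F\,dm=0$. The coefficient of $N^{2-\theta}$ is then at most $\int(p-\alpha)F(p)\,m(dp)$, which is negative unless $m=\delta_\alpha$. An entropy of order $N$ cannot keep decreasing at that rate, so $m=\delta_\alpha$.

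Using entropy production to identify local limits is an idea of Holley [H] and of Guo, Papanicolaou and Varadhan [GPV]. Eyink, Lebowitz and Spohn [ELS] applied it to open systems with reversible reservoirs.

## 2. The boundary

The following proposition applies both to stationary laws and to time averages.

**Proposition 2.** *Assume (U). Let $\mu_N$ be probability measures on $\Omega_N$ such that, for a constant $C$ independent of $N$,*
$$|\mu_N(Lf)|\le C\|f\|_\infty\qquad\text{for all }f:\Omega_N\to\mathbb R.\tag{3}$$
*Then, under $\mu_N$, the sequences $(\eta(x))_{x\ge1}$ and $(\eta(N-x))_{x\ge1}$, padded with zeros, converge in law on $\{0,1\}^{\mathbb N}$ to $\nu_\alpha$ and $\nu_{\alpha'}$ respectively.*

**Proof.** Below, $C$ denotes constants that depend only on the rates and on the constant in (3).

We first mix $\mu_N$ with the uniform measure, giving the latter weight $N^{-3}$. This does not affect the conclusion. It preserves (3) with a larger constant, because $\|Lf\|_\infty\le CN^3\|f\|_\infty$. We may therefore assume $\mu_N(\eta)\ge N^{-3}2^{-N}$, so that
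$$h_N(\eta):=\log\mu_N(\eta)\qquad\text{satisfies}\qquad\|h_N\|_\infty\le CN.$$

Dividing (3) by $N^{2-\theta}$ and using $\theta<1$, we get
$$N^\theta\mu_N(Sf_N)+\mu_N(Bf_N)+\mu_N(B'f_N)\longrightarrow0\qquad\text{whenever }\|f_N\|_\infty=O(N).\tag{4}$$
We will apply this to $h_N$ and to a weighted particle count.

By compactness, it suffices to consider a subsequence along which the two laws in the statement converge, say to $\mu$ and $\mu'$, and to identify these limits. Each estimate below for the left end has a mirror image at the right end.

**Step 1: a linear bound on the boundary term.** Let $\lambda$ be any real function of $\eta$ that does not depend on $\eta(1),\dots,\eta(K)$. The inequality $\log z\le a+e^{-a}z-1$, with $a=\lambda\sigma_x$, gives for $x\le K$
$$\mu_N(\eta)\log\frac{\mu_N(\eta^x)}{\mu_N(\eta)}\le\lambda\sigma_x\,\mu_N(\eta)+e^{-\lambda\sigma_x}\mu_N(\eta^x)-\mu_N(\eta).$$
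Multiply by $q_x(\eta)$ and sum over $\eta$ and $x\le K$. In the middle term substitute $\eta\mapsto\eta^x$, which preserves $\lambda$ and reverses the sign of $\sigma_x$. The result is
$$\mu_N(Bh_N)\le\mu_N(W_\lambda),\qquad W_\lambda(\eta):=\lambda j+\sum_{x=1}^K\big[e^{\lambda\sigma_x}q_x(\eta^x)-q_x(\eta)\big].\tag{5}$$

**Step 2: the limits are mixtures of product measures.** Taking $\lambda=0$ in (5) gives $\mu_N(Bh_N)\le C$, and likewise $\mu_N(B'h_N)\le C$. So (4) yields $-\mu_N(Sh_N)\le CN^{-\theta}$, which tends to $0$ because $\theta>0$. On the other hand, Pinsker's inequality gives
$$
-\mu_N(Sh_N)=\sum_{x=1}^{N-2}\sum_\eta\mu_N(\eta)\log\frac{\mu_N(\eta)}{\mu_N(\eta^{x,x+1})}
\ \ge\ \frac12\sum_{x=1}^{N-2}\Big(\sum_\eta\big|\mu_N(\eta)-\mu_N(\eta^{x,x+1})\big|\Big)^2.\tag{6}
$$
Hence $\mu$ and $\mu'$ are invariant under adjacent transpositions. By de Finetti's theorem,
$$\mu=\int\nu_p\,m(dp),\qquad\mu'=\int\nu_p\,m'(dp).$$

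**Step 3: mass balance.** Take a smooth function $g$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$, and let $f_N=\sum_xg(x/N)\eta(x)$. For large $N$ we have $Bf_N=j$, $B'f_N=0$, and
$$Sf_N=\sum_{x=1}^{N-1}\Big[g\big(\tfrac{x+1}N\big)+g\big(\tfrac{x-1}N\big)-2g\big(\tfrac xN\big)\Big]\eta(x)=O(1/N).$$
So (4) gives $\mu(j)=0$, that is,
$$\int F(p)\,m(dp)=0.\tag{7}$$

**Step 4: entropy balance.** We now take $\lambda$ in (5) to be a regularized chemical potential of the block next to the boundary window. For $\delta\in(0,1)$ and $\ell\ge1$, let
$$\phi(p)=\log\frac{p+\delta}{1-p+\delta},\qquad A_\ell=\frac1\ell\sum_{i=K+1}^{K+\ell}\eta(i).$$
The function $W_{\phi(A_\ell)}$ depends only on the first $K+\ell$ coordinates. Therefore (5) gives
$$\limsup_{N\to\infty}\mu_N(Bh_N)\le\int\nu_p\big(W_{\phi(A_\ell)}\big)\,m(dp).$$
As $\ell\to\infty$, the right side tends to $\int\nu_p(W_{\phi(p)})\,m(dp)$, by the law of large numbers and bounded convergence.

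To bound $\nu_p(W_{\phi(p)})$, fix $x\le K$. Let $a_0$ and $a_1$ be the $\nu_p$-means of $q_x$ with $\eta(x)$ set to $0$ and to $1$ respectively. Then
$$
\begin{aligned}
\nu_p\big(e^{\phi(p)\sigma_x}q_x(\eta^x)\big)&=(1-p)e^{\phi(p)}a_1+p\,e^{-\phi(p)}a_0\\
&\le(p+\delta)a_1+(1-p+\delta)a_0\\
&=\nu_p(q_x)+\delta(a_0+a_1).
\end{aligned}
$$
Summing over $x$ gives $\nu_p(W_{\phi(p)})\le\phi(p)F(p)+C\delta$, with $C$ independent of $\delta$.

By (7), we may subtract the constant $\phi(\alpha)$ from $\phi(p)$ under the integral:
$$
\begin{aligned}
\limsup_{N\to\infty}\mu_N(Bh_N)&\le\int\big[\phi(p)-\phi(\alpha)\big]F(p)\,m(dp)+C\delta\\
&\le\int(p-\alpha)F(p)\,m(dp)+C\delta.
\end{aligned}\tag{8}
$$
The second inequality follows from (1) and from $\frac{d\phi}{dp}=\frac1{p+\delta}+\frac1{1-p+\delta}\ge1$.

Finally, $\mu_N(Sh_N)\le0$ by (6), so (4) gives
$$\liminf_{N\to\infty}\big[\mu_N(Bh_N)+\mu_N(B'h_N)\big]\ge0.$$
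Combine this with (8) and its mirror image, and let $\delta\to0$:
$$0\le\int(p-\alpha)F(p)\,m(dp)+\int(p-\alpha')F'(p)\,m'(dp).$$
By (1), this forces $m$ and $m'$ to be the point masses at $\alpha$ and $\alpha'$. ∎

## 3. Proof of Theorem 1

We compare the particle system with the heat equation one sine mode at a time. Fix integers $k,\ell\ge1$ and put $\omega=k\pi$ and $e_k(u)=\sin(\omega u)$. For now, the initial law and $f_0$ are arbitrary. Error terms may depend on $k,\ell,K$, but are uniform in $\eta$ and $t$.

Integrating (2) by parts shows that $\hat\rho(t)=\int_0^1e_k\rho_t\,du$ satisfies
$$\frac{d\hat\rho}{dt}=-\omega^2\hat\rho+\omega\big(\alpha-(-1)^k\alpha'\big).\tag{9}$$

**Step 1: a discrete mode that avoids the boundary windows.** Let $M=N-2K-\ell-1$ and $\psi(y)=\sin(\omega y/M)$. Average $\ell$ translates of this discrete sine:
$$X(\eta)=\frac1{N\ell}\sum_{i=K+1}^{K+\ell}\ \sum_{y=1}^{M-1}\psi(y)\,\eta(i+y)=:\frac1N\sum_xw(x)\eta(x).$$
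The extension of $e_k$ by zero outside $[0,1]$ is Lipschitz. Hence $w(x)=e_k(x/N)+O(1/N)$ uniformly in $x$, and
$$X(\eta)=\langle\eta,e_k\rangle_N+O(1/N).\tag{10}$$
The weight $w$ is supported in $[K+2,N-K-2]$, so boundary flips do not change $X$. Therefore
$$L(X^2)-2X\,LX=\sum_{x=1}^{N-2}\big[w(x+1)-w(x)\big]^2\big[\eta(x+1)-\eta(x)\big]^2=O(1/N).\tag{11}$$

On the support of $w$ we have $L\eta(x)=N^2\Delta\eta(x)$, where $\Delta\eta(x)=\eta(x+1)+\eta(x-1)-2\eta(x)$. Since $\psi(0)=\psi(M)=0$, summation by parts gives
$$\sum_{y=1}^{M-1}\psi(y)\,\Delta\eta(i+y)=\sum_{y=1}^{M-1}\Delta\psi(y)\,\eta(i+y)+\psi(1)\,\eta(i)+\psi(M-1)\,\eta(i+M).$$
Here $\Delta\psi=-2(1-\cos\frac\omega M)\psi$ and $\psi(M-1)=-(-1)^k\psi(1)$.

The average of $\eta(i)$ over $K+1\le i\le K+\ell$ is $A_\ell$. By the choice of $M$, the average of $\eta(i+M)$ is its mirror image $A'_\ell=\frac1\ell\sum_{i=K+1}^{K+\ell}\eta(N-i)$. Thus
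$$
\begin{aligned}
LX&=-2N^2\big(1-\cos\tfrac\omega M\big)X+N\sin\big(\tfrac\omega M\big)\big(A_\ell-(-1)^kA'_\ell\big)\\
&=-\omega^2X+\omega\big(A_\ell-(-1)^kA'_\ell\big)+O(1/N).
\end{aligned}\tag{12}
$$

**Step 2: the mean square error.** Put
$$Y_t=X(\eta_t)-\hat\rho(t),\qquad R=(A_\ell-\alpha)-(-1)^k(A'_\ell-\alpha').$$
By (9), (11) and (12),
$$
\begin{aligned}
\frac d{dt}\mathbb E[Y_t^2]&=\mathbb E\big[-2\omega^2Y_t^2+2\omega Y_tR(\eta_t)\big]+O(1/N)\\
&\le-\mathbb E[Y_t^2]+\mathbb E[R(\eta_t)^2]+O(1/N),
\end{aligned}
$$
where we used $2\omega YR\le\omega^2Y^2+R^2$ and $\omega\ge1$. Integrating,
$$\mathbb E[Y_t^2]\le e^{-t}\,\mathbb E[Y_0^2]+\int_0^te^{s-t}\,\mathbb E[R(\eta_s)^2]\,ds+O(1/N).\tag{13}$$

Now let $t=t_N\ge0$ be any sequence of times. Choose a stationary law $\mu_N^{ss}$, which exists because $\Omega_N$ is finite, and define the probability measure
$$\mu_N=\int_0^te^{s-t}\,\mathrm{Law}(\eta_s)\,ds+e^{-t}\mu_N^{ss}.$$
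Since $\mathbb E[Lf(\eta_s)]=\frac d{ds}\mathbb E[f(\eta_s)]$, integration by parts gives
$$|\mu_N(Lf)|=\Big|\mathbb Ef(\eta_t)-e^{-t}\,\mathbb Ef(\eta_0)-\int_0^te^{s-t}\,\mathbb Ef(\eta_s)\,ds\Big|\le2\|f\|_\infty.$$
So Proposition 2 applies, and yields
$$\limsup_{N\to\infty}\mu_N(R^2)\le\frac{2\alpha(1-\alpha)+2\alpha'(1-\alpha')}{\ell}\le\frac1\ell.$$
The integral in (13) is at most $\mu_N(R^2)$.

Let $D_N(t)=\mathbb E\big[(\langle\eta_t,e_k\rangle_N-\hat\rho(t))^2\big]$. This does not depend on $\ell$, and by (10) it equals $\mathbb E[Y_t^2]+O(1/N)$. Letting $N\to\infty$ and then $\ell\to\infty$ in (13), we obtain
$$\limsup_{N\to\infty}D_N(t_N)\le\limsup_{N\to\infty}e^{-t_N}D_N(0).\tag{14}$$

**Step 3: conclusion.** In case (a), $D_N(0)\to0$ by hypothesis and boundedness. Since $(t_N)$ is arbitrary, (14) gives $\sup_{t\ge0}D_N(t)\to0$.

In case (b), start the process from the given stationary law and take $f_0=\rho^*$. Then $D_N(t)$ is constant in $t$ and bounded in $N$. So (14) with $t_N=N$ gives $D_N(0)\to0$.

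This proves both parts for $G=e_k$, and hence for every finite linear combination $P$ of the $e_k$. Now let $G$ be Riemann integrable. Since $\eta$ and $\rho_t$ take values in $[0,1]$, replacing $G$ by $P$ changes $\langle\eta,G\rangle_N-\int G\rho_t\,du$ by at most
$$\frac1{N-1}\sum_{x=1}^{N-1}|G-P|(x/N)+\int_0^1|G-P|\,du.$$
This bound does not depend on $\eta$ or $t$. It tends to $2\|G-P\|_{L^1}$, because $|G-P|$ is Riemann integrable. Sine polynomials are dense in $L^1[0,1]$, so the theorem follows. ∎

## 4. Remarks

**The excluded parameters.** In the model of [EGN2], (U) fails at the left end only when $r=0$, or when $\bar\rho=0$ and $b>r$. These are exactly the cases in which the equation $F(\alpha)=0$ does not determine $\alpha$. So the theorem of [EGN2] holds whenever its boundary densities are determined by their defining equations.

**Other boundary speeds.** The exponent $\theta$ enters only through $N^{-\theta}\to0$ and $N^{\theta-1}\to0$. The same proof works with $N^{-\theta}$ replaced by any sequence $\varepsilon_N\to0$ with $N\varepsilon_N\to\infty$.

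**Rates of convergence.** Like Theorem 2.1 of [EGN2], Theorem 1 gives no rate of convergence. The auxiliary Lemmas 3.2 and 4.2 of [EGN2] give polynomial bounds at the boundary under (H1). Our proof neither uses nor recovers those bounds.
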